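\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Mbar}{\overline{\operatorname{M}}}
\newcommand{\Mzn}{\Mbar_{0,n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\F}{\operatorname{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

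\title{Veronese quotients and conformal blocks via stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gibney, Jensen, Moon and Swinarski proved that, for $1\le \ell\le g$, the conformal block divisor $\DD(\sL_2,\ell,\omega_1^{2g+2})$ on $\Mbar_{0,2g+2}$ is pulled back from an ample class on a Veronese quotient. We give a short proof, based on two identities between divisors on the space of stable maps. The first is a closed formula for the polarization of any Veronese quotient.
\end{abstract}

\maketitle

\section*{Introduction}

Both Geometric Invariant Theory (GIT) and conformal field theory produce semi-ample divisors on $\Mzn$. The Veronese quotients $V^d_{\gamma,A}$ of \cite{Gia,GJM} are GIT quotients of spaces of pointed rational normal curves, and their polarizations pull back to divisors $\cD_{\gamma,A}$ on $\Mzn$. The conformal block divisors $\DD(\mathfrak g,\ell,\vec\lambda)$ are first Chern classes of globally generated bundles \cite{Fak}.

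For $\gamma=0$ the GIT divisors are proportional to level one conformal block divisors of type A \cite{Gia,GG}; a second proof is in \cite{BG}. At higher level, Gibney, Jensen, Moon and Swinarski showed that $\DD(\sL_2,\ell,\omega_1^{2g+2})$ is the pullback of an ample class on
\[
V_\ell:=V^{g+1-\ell}_{\frac{\ell-1}{\ell+1},(\frac1{\ell+1})^{2g+2}}\qquad(1\le\ell\le g)
\]
\cite[Theorem 4.7]{GJMS}. Theirs is the only proof we know of, and our aim is to give a simpler one. Following some preliminaries in \S\ref{s:background}, we:
\begin{enumerate}
\item find the class of $\cD_{\gamma,A}$ by completing a square (Theorem \ref{thm:class});
\item give a numerical test for a symmetric divisor to descend to $V_\ell$ (Theorem \ref{thm:descent});
\item deduce the theorem on conformal blocks (Theorem \ref{thm:main}).
\end{enumerate}
We now compare these steps with the original argument.

\subsection{The classes $\cD_{\gamma,A}$}
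In \cite[\S3]{GJMS} the degree of $\cD_{\gamma,A}$ on each $\F$-curve is found by lifting the curve to the parameter space. The lift is built from linear series on five surfaces, and its degenerate members are corrected for using \cite{CHS}. We work on the space of stable maps with semistable image, where there is nothing to lift and nothing to correct. Stable maps were already used in \cite{GJM} to construct the morphisms from $\Mzn$, and the divisor relations we need are of the kind found in \cite{Pan,dJS}.

\subsection{Descent to $V_\ell$}
In \cite[\S2]{GJMS} divisors are shown to descend by constructing morphisms $V_\ell\to V_{\ell+2}$. This requires identifying a nearby quotient with a Hassett space, varying the linearization, and classifying the curves that are then contracted. We need none of these steps. The divisors in question are sums of $n$ terms, each involving just one marked point, and the space of one-pointed curves is smooth where it matters. This argument produces a line bundle on $V_\ell$ itself, with no need to know whether $V_\ell$ is normal.

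\subsection{Conformal blocks}
The last step keeps a key idea of \cite[\S4]{GJMS}: the conformal block divisor is a nonnegative combination of the polarizations of $V_\ell,V_{\ell+2},\dots$. We prove the nonnegativity by the path switching argument of \cite{KM,GV}.

No result of \cite{GJMS} is used below. Apart from standard tools, we take as given the definition and first properties of Veronese quotients \cite{GJM}, and one intersection formula from \cite{AGS}. Both are also inputs to the original proof.

\section{Preliminaries on Veronese quotients}\label{s:background}

Here we recall the quotients, fix notation for divisors on $\Mzn$, and relate both to stable maps. We work over $\CC$, and all divisor classes lie in $\Pic\otimes\,\QQ$.

\subsection{The quotients $V^d_{\gamma,A}$}
Let $\Chow$ be the closure of the locus of rational normal curves in the Chow variety of $\PP^d$. The group $G=\SL(d+1)$ acts on the variety
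\[
U_{d,n}=\{(X,p_1,\dots,p_n)\in \Chow\times(\PP^d)^n : p_i\in X\}.
\]
Fix rational numbers $0\le\gamma<1$ and $0<a_i<1$ with $(d-1)\gamma+\sum a_i=d+1$, and put $A=(a_1,\dots,a_n)$. The linearization $L=\cO(\gamma,a_1,\dots,a_n)$ determines a semistable locus $U^{ss}\subset U_{d,n}$, a quotient $q:U^{ss}\to V^d_{\gamma,A}$, and an ample class $\overline L$ with $q^*\overline L=L$. (For $\gamma=0$, both $L$ and the semistable locus are pulled back from $(\PP^d)^n$.)

Rational normal curves with distinct marked points are stable, and the resulting map on $\M_{0,n}$ extends to a birational morphism $\varphi:\Mzn\to V^d_{\gamma,A}$ \cite{Gia,GJM}. By definition $\cD_{\gamma,A}=\varphi^*\overline L$, so this class is nef.

\begin{lemma}[{\cite[\S2.3]{GJM}}]\label{lem:GJM}
Let $(X,p_1,\dots,p_n)\in U^{ss}$.
\begin{enumerate}
\item The curve $X$ spans $\PP^d$. It is reduced and connected, of arithmetic genus zero, with smooth components. At a point of multiplicity $m$ it is analytically the union of the axes in $\CC^m$.
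\item If $x\in X$ has multiplicity $m$, then $(m-1)\gamma+\sum_{p_i=x}a_i\le1$.
\item If $T\subset X$ is a connected subcurve of degree $e<d$, or a point (with $e=0$), then $\sum_{p_i\in T}a_i\le 1+(1-\gamma)e$.
\end{enumerate}
\end{lemma}

Parts (2) and (3) are the Hilbert--Mumford inequality of \cite[Proposition 2.2]{GJM}, applied to the point $x$ and to the span of $T$.

\subsection{Divisors on $\Mzn$}\label{s:divisors}
As in \cite{Fed}, we record divisors by functions. If $f$ is a $\QQ$-valued function on subsets of $[n]=\{1,\dots,n\}$ with $f(\emptyset)=0$ and $f(J)=f(J^c)$, put
\[
D_f=\sum_i f(\{i\})\psi_i-\sum f(J)\delta_J .
\]
Here and below, a sum over boundary divisors counts each divisor once. The $\F$-curve of a partition $[n]=A_1\sqcup\dots\sqcup A_4$ satisfies the standard formula
\begin{equation}\label{eq:F}
D_f\cdot F(A_1,A_2,A_3,A_4)=\sum_{k=1}^4f(A_k)-\sum_{k=1}^3f(A_k\cup A_4).
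\end{equation}
Suppose that $f$ depends only on $j=|J|$, and write $f''(j)=f(j-1)-2f(j)+f(j+1)$. For $1\le i\le n-3$, let $F_i$ be an $\F$-curve with parts of sizes $1,1,i,n-2-i$. Then \eqref{eq:F} becomes
\begin{equation}\label{eq:Fi}
D_f\cdot F_i=f''(i+1)-f''(1).
\end{equation}
Every $S_n$-invariant class $D$ has this form, because the $\delta_J$ span. The function $j(n-j)$ gives the zero class, by the relation $(n-1)\sum\psi_i=\sum|J|(n-|J|)\delta_J$. So we may arrange that $f''(1)=f''(n-1)=0$, and then $f''(i+1)=D\cdot F_i$. Since $f(0)=f(n)=0$, the numbers $D\cdot F_i=D\cdot F_{n-2-i}$ determine $D$.

\subsection{Stable maps}
Let $K_n=\Mzn(\PP^d,d)$. The cycle map $c:K_n\to U_{d,n}$ is equivariant, birational and surjective. Put $K=c^{-1}(U^{ss})$. The maps in $K$ have reduced image cycles, hence no automorphisms, so $K$ is smooth and carries a universal curve \cite[Theorem 2]{FP}. Let $s$ be the morphism that forgets the map and stabilizes. The square
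\[
\xymatrix{K\ar[r]^{c}\ar[d]_{s}&U^{ss}\ar[d]^{q}\\ \Mzn\ar[r]^{\varphi}&V^d_{\gamma,A}}
\]
commutes, because it does so on the interior $\M_{0,n}\times\PGL(d+1)$ of $K$.

Let $\Delta_{e,J}=\Delta_{d-e,J^c}$ be the boundary divisor on which one side of a node has degree $e$ and markings $J$. With $a_J=\sum_{i\in J}a_i$, set
\[
\beta=\frac{1+\gamma}2,\qquad t=1-\gamma,\qquad z(e,J)=a_J-\beta-te .
\]
Then $\beta+t/2=1$ and $a_{[n]}=2\beta+td$. In particular $z(d-e,J^c)=-z(e,J)$.

\begin{lemma}\label{lem:nearest}
If $\Delta_{e,J}$ meets $K$, then $e$ minimizes $|z(\,\cdot\,,J)|$ on $\{0,\dots,d\}$, and $2\le|J|\le n-2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:GJM}(3) to the images of the two sides. It gives $z(e,J)\le t/2$ if $e<d$, and $z(e,J)\ge-t/2$ if $e>0$. Raising $e$ by one lowers $z$ by $t$, so $e$ is a minimizer. If $e>0$, the second inequality gives $a_J\ge1$, so $|J|\ge2$. If $e=0$, then $|J|\ge2$ because the map is stable. The same holds for $J^c$.
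\end{proof}

Thus the pointed source curves are stable away from codimension two, and on $K$ we have
\begin{equation}\label{eq:s}
s^*\psi_i=\psi_i,\qquad s^*\delta_J=\sum_e\Delta_{e,J}.
\end{equation}

\begin{lemma}\label{lem:inj}
The map $s^*$ is injective on divisor classes.
\end{lemma}

\begin{proof}
First, $s$ is onto. Given $x\in\Mzn$, take an arc through $x$ with generic point in $\M_{0,n}$, and embed its generic curve by $\cO(d)$. By GIT semistable reduction \cite[Lemma 5.3]{Mum}, after a base change and a change of coordinates this curve has a limit in $U^{ss}$. Its limit in $K_n$ then lies in $K$ and maps to $x$.

Now let $D$ be a combination of the $\delta_J$ with $s^*D=\operatorname{div}h$. Then $h$ is a unit on $\M_{0,n}\times\PGL(d+1)$. Units on $\PGL(d+1)$ are constant, so $h=s^*h_0$ for a unit $h_0$ on $\M_{0,n}$. The divisors $s^*\delta_J$ are nonzero and have no common components, so $D=\operatorname{div}h_0$.
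\end{proof}

\section{The classes of the divisors $\cD_{\gamma,A}$}\label{s:class}

This section computes $\cD_{\gamma,A}$ for all weights, and then specializes to the quotients $V_\ell$.

\begin{theorem}\label{thm:class}
We have $\cD_{\gamma,A}=D_f$, where
\[
f(J)=\frac1{2t}\Big(\beta^2-\min_{0\le e\le d}z(e,J)^2\Big).
\]
\end{theorem}

With \eqref{eq:F}, this gives the degree of $\cD_{\gamma,A}$ on every $\F$-curve. These are the numbers computed in \cite[Theorem 3.1]{GJMS}.

\subsection{Proof of Theorem \ref{thm:class}}
Let $\pi:\mathcal C\to K$ be the universal curve. Denote its sections by $P_i$, its relative canonical class by $\omega_\pi$, and the pullback of the hyperplane class by $H$. The $P_i$ are disjoint, and $\pi_*(\omega_\pi P_i)=\psi_i=-\pi_*(P_i^2)$.

Suppose that a class $Z$ has degree zero on the fibers of $\pi$. For each boundary divisor $\Delta$ of $K$, choose one of the two components $\mathcal C_\Delta$ of $\pi^{-1}(\Delta)$, and let $z_\Delta$ be the degree of $Z$ on the general fiber of $\mathcal C_\Delta\to\Delta$. As $Z$ is trivial on the generic fiber of $\pi$, it equals $-\sum z_\Delta\mathcal C_\Delta$ up to a pullback from $K$. Since $\pi_*(\mathcal C_\Delta^2)=-\Delta$ and the cross terms push forward to zero,
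\begin{equation}\label{eq:square}
\pi_*(Z^2)=-\sum z_\Delta^2\,\Delta .
\end{equation}
For $Z=\omega_\pi+2P_1$ we have $z_\Delta=\pm1$, and so $\pi_*(\omega_\pi^2)=-\sum\Delta$.

Every image curve spans $\PP^d$, so $R\pi_*\cO(H)$ is the trivial bundle of rank $d+1$. Grothendieck--Riemann--Roch gives
\[
\tfrac12\pi_*(H^2-H\omega_\pi)=c_1(R\pi_*\cO(H))-c_1(R\pi_*\cO)=0 .
\]
The class $\cO_{\Chow}(1)$ is that of the curves meeting a linear space of codimension two, so it pulls back to $\pi_*(H^2)$. Put $N=\beta\omega_\pi+\sum a_iP_i$. Since $\gamma=\beta-t/2$,
\[
c^*L=\pi_*\Big(\gamma H^2+\sum a_iHP_i\Big)=\pi_*\Big(HN-\frac t2H^2\Big)=\frac1{2t}\,\pi_*\big(N^2-(N-tH)^2\big).
\]
The class $N-tH$ has degree zero on fibers, and degree $z(e,J)$ on a side with degree $e$ and markings $J$. Expanding $N^2$ and applying \eqref{eq:square}, we obtain
\[
2t\,c^*L=\sum_i\big(\beta^2-(a_i-\beta)^2\big)\psi_i-\sum\big(\beta^2-z(e,J)^2\big)\Delta_{e,J}.
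\]
Because $a_i-\beta<t/2$, the minimum defining $f(\{i\})$ occurs at $e=0$. By Lemma \ref{lem:nearest} and \eqref{eq:s}, the right side is therefore $2t\,s^*D_f$. The left side is $2t\,s^*\cD_{\gamma,A}$, and Lemma \ref{lem:inj} completes the proof. \qed

\subsection{The case of $V_\ell$}
From now on
\[
n=2g+2,\qquad 1\le\ell\le g,\qquad d=g+1-\ell,\qquad \gamma=\frac{\ell-1}{\ell+1},\qquad a_i=\frac1{\ell+1}.
\]
Write $\varphi_\ell:\Mzn\to V_\ell$ for the morphism $\varphi$, and set
\[
E_\ell=(\ell+1)\cD_{\gamma,A},\qquad R_\ell=\{\ell,\ell+2,\dots,2g-\ell\}.
\]
Now $(\ell+1)z(e,J)=|J|-\ell-2e$. So $e$ minimizes $|z(\,\cdot\,,J)|$ exactly when $|J|\in I_e$, where
\[
I_0=[0,\ell+1],\qquad I_e=[\ell+2e-1,\ell+2e+1]\ \ (0<e<d),\qquad I_d=[n-\ell-1,n].
\]
Note that $I_{d-e}=n-I_e$, and that consecutive intervals meet at the points $i+1$ with $i\in R_\ell$. We recover \cite[Corollary 3.2]{GJMS}.

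\begin{corollary}\label{cor:E}
We have $E_\ell\cdot F_i=1$ if $i\in R_\ell$, and $E_\ell\cdot F_i=0$ otherwise.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:class}, $E_\ell=D_f$ with $4f(j)=\ell^2-(j-\ell-2e)^2$ for $j\in I_e$. Thus $f''=-\frac12$ at the interior points of each $I_e$, including $j=1$, and $f''=\frac12$ where two intervals meet. Apply \eqref{eq:Fi}.
\end{proof}

\section{Descent of symmetric divisors to $V_\ell$}\label{s:descent}

By Corollary \ref{cor:E}, the morphism $\varphi_\ell$ contracts $F_i$ for $i\notin R_\ell$. We show in this section that, for $\ell\ge3$, these curves are the only obstruction to descending a symmetric class.

\begin{theorem}\label{thm:descent}
Let $\ell\ge3$, and let $D$ be an $S_n$-invariant class with $D\cdot F_i=0$ for all $i\notin R_\ell$. Then $D=\varphi_\ell^*\overline D$ for some $\overline D\in\Pic(V_\ell)\otimes\QQ$.
\end{theorem}

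Let $u_i:K\to K_1=\Mbar_{0,1}(\PP^d,d)$ forget all markings but the $i$th. We first check that $u_i$ depends only on the pointed image curve. We then write $s^*D$ as a sum of pullbacks along the $u_i$.

\subsection{Curves with one marked point}

\begin{lemma}\label{lem:factor}
If $\ell\ge3$, then $u_i=v_i\circ c$ for a $G$-equivariant morphism $v_i:U^{ss}\to K_1$.
\end{lemma}

\begin{proof}
Let $(X,p_1,\dots,p_n)\in U^{ss}$. It is enough to show that the proper birational morphism $K_1\to U_{d,1}$ is an isomorphism over a neighborhood of $(X,p_i)$. By Zariski's main theorem, we need only check that the fiber over this point is finite and that $U_{d,1}$ is smooth there. Since $\gamma\ge\frac12$, Lemma \ref{lem:GJM}(2) shows that $X$ has at worst triple points, and that $p_i$ is not a triple point.

Consider a stable map over $(X,p_i)$. Its noncontracted components are the components of $X$. A maximal connected contracted subcurve has at most three attaching or marked points, so it is a three-pointed $\PP^1$ lying over $p_i$ or a singular point. Hence the fiber is finite.

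Next, $H^1(X,T_{\PP^d}|_X)=0$, because $X$ has genus zero and $T_{\PP^d}$ is globally generated. A reduced curve has no local-to-global obstructions, so at $[X]$ the Hilbert scheme is smooth over the product of the deformation spaces of the singularities of $X$. These singularities are Cohen--Macaulay of codimension at most two, hence unobstructed \cite[\S8]{Har}. Thus the Hilbert scheme is smooth at $[X]$. Its universal curve is smooth at $(X,p_i)$, since at a node it has equation $xy=\tau$ with $\tau$ a coordinate on the base.

Finally, $U_{d,1}$ agrees with this universal curve near $(X,p_i)$, because the Hilbert--Chow morphism is an isomorphism at $[X]$ \cite[Remark 1.3]{GJM}. We recall why. A flat limit of rational normal curves with cycle $X$ contains $X$ and has the same Hilbert polynomial, so it equals $X$. A tangent vector $\mathcal I_X\to\cO_X$ that fixes the Chow form kills the equations of the hypersurface cones over $X$. These generate $\mathcal I_X$ along the smooth locus, so the vector vanishes, $X$ being reduced. The morphism is therefore a closed immersion near $[X]$, and it maps onto the reduced variety $\Chow$.
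\end{proof}

\subsection{Proof of Theorem \ref{thm:descent}}
Write $D=D_f$ with $f''(1)=f''(n-1)=0$, as in \S\ref{s:divisors}. The hypothesis says that $f$ is affine on each interval $I_e$. Since $f(j)=f(n-j)$, there are rational numbers $\alpha_0,\dots,\alpha_d$ with
\[
f(j)=\alpha_ej+\alpha_{d-e}(n-j)\qquad(j\in I_e).
\]
Taking $j=0$ and $j=1$ gives $\alpha_d=0$ and $\alpha_0=f(1)$. On the $\QQ$-factorial variety $K_1$, put
\[
\Theta=\alpha_0\psi_1-\sum_{0<e<d}\alpha_e\Delta_{e,\{1\}} .
\]
The usual formulas for forgetting markings are
\[
u_i^*\psi_1=\psi_i-\sum_{J\ni i}\Delta_{0,J},\qquad u_i^*\Delta_{e,\{1\}}=\sum_{J\ni i}\Delta_{e,J}\quad(0<e<d).
\]
Summing over $i$, we get
\begin{equation}\label{eq:sum}
\sum_iu_i^*\Theta=\alpha_0\sum_i\psi_i-\sum\big(\alpha_e|J|+\alpha_{d-e}|J^c|\big)\Delta_{e,J}=s^*D,
\end{equation}
because $|J|\in I_e$ whenever $\Delta_{e,J}$ meets $K$ (Lemma \ref{lem:nearest}).

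For $m$ sufficiently divisible, $\mathcal N=\bigotimes_iv_i^*\cO(m\Theta)$ is thus a $G$-linearized line bundle on $U^{ss}$ with $c^*\mathcal N\cong s^*\cO(mD)$. This isomorphism is equivariant, since $G$ has no characters \cite[Proposition 1.4]{MFK}. Kempf's lemma \cite[Th\'eor\`eme 2.3]{DN} says that a linearized bundle descends to a good quotient if the stabilizers act trivially on its fibers.

Let $x\in U^{ss}$. A maximal torus of the stabilizer $G_x$ fixes some point $y$ of the nonempty projective scheme $c^{-1}(x)$. It therefore acts trivially on the fiber $\mathcal N|_x=\cO(mD)|_{s(y)}$, and hence so does the identity component of $G_x$. The number of components of $G_x$ is bounded as $x$ varies, so a power of $\mathcal N$ descends to $V_\ell$. This gives a class $\overline D$ with $s^*\varphi_\ell^*\overline D=c^*q^*\overline D=s^*D$. By Lemma \ref{lem:inj}, $\varphi_\ell^*\overline D=D$. \qed

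\section{Conformal block divisors for $\sL_2$ and the quotients $V_\ell$}\label{s:CB}

We now apply these results to the $S_n$-invariant class $\DD=\DD(\sL_2,\ell,\omega_1^{2g+2})$.

\subsection{Writing $\DD$ in terms of the $E_m$}
Let $r_i$ be the rank of the $\sL_2$ conformal block bundle of level $\ell$ with weights $(\omega_1^i,\ell\omega_1)$. By \cite[Theorem 4.2]{AGS}, which is a direct consequence of factorization and Fakhruddin's formula on $\Mbar_{0,4}$,
\[
b_i:=\DD\cdot F_i=r_i\,r_{2g-i}.
\]
For $0\le a,a'\le\ell$, the three-point block with weights $(a\omega_1,\omega_1,a'\omega_1)$ has rank one if $|a-a'|=1$, and rank zero otherwise. By factorization, $r_i$ counts the walks from $0$ to $\ell$ in $\{0,\dots,\ell\}$ with $i$ steps of size $\pm1$. In particular, $b_i\ne0$ if and only if $i\in R_\ell$.

The following is \cite[Corollary 4.6]{GJMS}, with its coefficients written out.

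\begin{proposition}\label{prop:comb}
We have
\[
\DD=b_\ell E_\ell+\sum_{m\in R_\ell,\ \ell<m\le g}(b_m-b_{m-2})E_m .
\]
Here $b_\ell>0$. The other coefficients are nonnegative, and they vanish if $\ell\le2$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:E}, both sides have degree $b_i$ on $F_i$ for $1\le i\le g$, so they are equal. If $\ell=1$, then $r_i=1$ for odd $i$. If $\ell=2$, then $r_i=2^{i/2-1}$ for even $i\ge2$. In both cases $b_i$ is constant on $R_\ell$.

In general, put $k=2g-m\ge m$. We must show that $r_{m-2}\,r_{k+2}\le r_m\,r_k$. Take two walks from $0$ to $\ell$, the first during the time interval $[2,m]$ and the second during $[0,k+2]$. The first is weakly below the second at time $2$, and weakly above it at time $m$. Their positions have the same parity, so they meet. Exchanging their continuations after the first meeting gives walks from $0$ to $\ell$ during $[0,m]$ and $[2,k+2]$. Repeating the exchange recovers the original pair, so this map is injective.
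\end{proof}

\subsection{The ample class on $V_\ell$}

\begin{theorem}[{\cite[Theorem 4.7]{GJMS}}]\label{thm:main}
For $1\le\ell\le g$, there is an ample class $\overline\DD\in\Pic(V_\ell)\otimes\QQ$ whose pullback along
\[
\varphi_\ell:\Mbar_{0,2g+2}\longrightarrow V_\ell=V^{g+1-\ell}_{\frac{\ell-1}{\ell+1},(\frac1{\ell+1})^{2g+2}}
\]
is $\DD(\sL_2,\ell,\omega_1^{2g+2})$.
\end{theorem}

\begin{proof}
The class $B=b_\ell(\ell+1)\overline L$ on $V_\ell$ is ample, and $\varphi_\ell^*B=b_\ell E_\ell$. If $\ell\le2$, then $\DD=\varphi_\ell^*B$ by Proposition \ref{prop:comb}.

If $\ell\ge3$, then $\DD=\varphi_\ell^*\overline\DD$ for some class $\overline\DD$, by Theorem \ref{thm:descent}. By Proposition \ref{prop:comb}, $\varphi_\ell^*(\overline\DD-B)$ is a nonnegative combination of the nef classes $E_m$. Since $\varphi_\ell$ is surjective, $\overline\DD-B$ is nef. So $\overline\DD$ is the sum of an ample class and a nef class, and is ample.
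\end{proof}

\begin{remark}
In \cite{GJMS} the theorem is stated for the composite $\Mzn\to\Mbar_{0,A}\to V_\ell$ through Hassett's space with weights $A=(\frac1{\ell+1})^{2g+2}$. That composite is the morphism $\varphi_\ell$ \cite[Proposition 4.7]{GJM}, so the two statements are the same.
\end{remark}

\end{document}
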